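\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\SL}{\mathrm{SL}}

\title[The Strong Monodromy Conjecture for discriminants]{The Strong Monodromy Conjecture at every prime for discriminants of Lie algebras and Vinberg representations}
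\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Igusa's Strong Monodromy Conjecture for the discriminant of every reductive Lie algebra and of every stable grading of a semisimple Lie algebra. This includes the discriminants of generic and symmetric matrices and the hyperdeterminants of formats $2\times2\times2\times2$ and $3\times3\times3$. The result holds over every $p$-adic field, with no exceptional primes, and for all rational forms, characters and test functions. It extends to all invariants which cut out on a Cartan subspace a locally quasi-homogeneous free divisor containing the reflecting hyperplanes. For Lie algebras we list the possible poles in terms of nilpotent orbits and show that every number on the list is a Bernstein--Sato root. Finally, we show that the conjecture for prehomogeneous vector spaces of solvable groups already implies the conjecture for all polynomials.
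\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a finite extension of $\mathbb Q_p$ and let $f\in K[x_1,\dots,x_n]$ be nonconstant. Igusa's local zeta functions are the meromorphic continuations of
$$Z_f(\Phi,\chi,s)=\int_{K^n}\Phi(x)\,\chi(\ac f(x))\,|f(x)|^s\,dx,$$
where $\Phi$ is locally constant with compact support and $\chi$ is a character of $\OO_K^\times$. The Strong Monodromy Conjecture predicts that the real parts of their poles are roots of the Bernstein--Sato polynomial $b_f(s)$. It is usually stated for almost all completions of a number field. It is known, for instance, for plane curves \cite{Loe88} and for hyperplane arrangements \cite{DY26,Wu26}.

The conjecture grew out of invariant theory. Igusa and Kimura--Sato--Zhu \cite{Igu84,KSZ90} treated split reduced irreducible regular prehomogeneous vector spaces, using their classification. Recently Doan \cite{Doa26} computed the topological zeta functions of symmetric and catalecticant determinantal varieties and deduced the topological conjecture for the two determinants; the symmetric determinant was also treated in \cite{LZ26}. These last results compare an explicit zeta function with a known Bernstein--Sato polynomial.

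In this paper we pass from determinants to \emph{discriminants}. Here the ring of invariants can have any number of generators, and the group has no dense orbit. We compute neither a resolution nor $b_f(s)$.

Let $V$ be a stable polar representation of a connected complex reductive group $G$, with Cartan subspace $\fc$ and Weyl group $W$. The group $W$ is a complex reflection group, and we call its reflecting hyperplanes \emph{mirrors}. We call $V$ \emph{admissible} if it is visible and the Chevalley restriction theorem holds for its symplectic reduction. The definitions are recalled in Section~\ref{sec:polar}. Adjoint representations and the Vinberg representations of stable gradings are admissible (Proposition~\ref{prop:examples}). Throughout, we fix an embedding $K\subset\C$.

\begin{theorem}\label{thm:main}
Let $V=\C^n$ be admissible and let $f\in K[x_1,\dots,x_n]$ be a nonconstant $G$-invariant. Suppose that the zero set of $f|_\fc$ contains the mirrors and is a locally quasi-homogeneous free divisor, for example a free hyperplane arrangement. Then, for all $\Phi$ and $\chi$, the real part of every pole of $Z_f(\Phi,\chi,s)$ is a root of $b_f(s)$.
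\end{theorem}

There is no condition on $p$, and $f$ need not be reduced. The hypotheses concern only the complex polynomial, so they cover all of its $K$-forms.

The \emph{discriminant} of $V$ is the invariant with restriction $\prod_H\ell_H^{e_H}$ to $\fc$. Here $H=\ker\ell_H$ runs over the mirrors, and $e_H$ is the order of the pointwise stabilizer of $H$.

\begin{corollary}\label{cor:main}
The conclusion of Theorem~\ref{thm:main} holds for every $K$-form of the discriminant of a nonabelian reductive Lie algebra or of a stable grading. Moreover, if $f$ is as in Theorem~\ref{thm:main} and has coefficients in a number field, every pole of its local topological zeta function at the origin is a root of $b_f(s)$.
\end{corollary}

Some of the cases covered are the following.
$$
\begin{array}{c|c|c|c}
G&V&W&\text{degree of the discriminant}\\ \hline
\mathrm{GL}_m&m\times m\text{ matrices}&\mathfrak S_m&m(m-1)\\
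\mathrm{SO}_m&\text{symmetric matrices}&\mathfrak S_m&m(m-1)\\
\SL_3&\text{ternary cubics}&G_4&12\\
\SL_2^4&(\C^2)^{\otimes4}&W(D_4)&24\\
\SL_3^3&(\C^3)^{\otimes3}&G_{25}&36\\
\SL_9&\bigwedge^3\C^9&G_{32}&120\\
\SL_8&\bigwedge^4\C^8&W(E_7)&126\\
E_8&\mathfrak e_8&W(E_8)&240
\end{array}
$$

For a reductive Lie algebra $\g$, write $D_\g$ for the discriminant and $N_\g$ for its degree, the number of roots. In this case the result is explicit.

\begin{theorem}\label{thm:lie}
Let $\Sigma(\g)$ be the set of numbers
\begin{equation}\label{eq:list}
-\frac{\dim\fl+\dim\fl^{\,e}}{2N_\fl},
\end{equation}
where $\fl$ is a simple ideal of a Levi subalgebra of $\g$, and $\fl^{\,e}$ is the centralizer of a nilpotent element $e\in\fl$.
\begin{enumerate}
\item For every $K$-form of $D_\g$ and all $\Phi,\chi$, the real parts of the poles lie in $\Sigma(\g)$.
\item Every element of $\Sigma(\g)$ is a root of $b_{D_\g}(s)$.
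\end{enumerate}
\end{theorem}

For $\mathfrak{gl}_n$ these are the numbers $-(m^2-2+\sum_i\lambda_i^2)/(2m(m-1))$, where $2\le m\le n$ and $\lambda$ is a partition of $m$.

One might hope that a large symmetry group always makes the conjecture easier. Without reductivity, even a dense orbit does not help.

\begin{theorem}\label{thm:pv}
Let $F$ be a nonconstant polynomial over a field $k\subset\C$, and let $\rho<0$ be a rational number with $b_F(\rho)\ne0$. There is a prehomogeneous vector space of a solvable $k$-group with a polynomial relative invariant $f$ such that:
\begin{enumerate}
\item $b_f(\rho-1)\neq0$;
\item over any $p$-adic field containing $k$, if $\rho$ is the real part of a pole of some $Z_F(\Phi,1,s)$, then $\rho-1$ is the real part of a pole of some $Z_f(\Phi',1,s)$.
\end{enumerate}
Consequently, for the trivial character, the Strong Monodromy Conjecture for relative invariants of prehomogeneous vector spaces is equivalent to the conjecture for all polynomials.
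\end{theorem}

We do not prove the conjecture for all polynomials. We also make no claim about the orders of the poles or about the motivic zeta function.

The proof of Theorem~\ref{thm:main} has two steps. A $p$-adic residue first produces a solution of all the first-order equations of $f^s$ (Proposition~\ref{prop:residue}). This is a nonlinear version of the argument of \cite{Igu84,KSZ90}, in which a residue is a semi-invariant measure on an orbit. We then show that first-order equations account for every \emph{invariant} operator annihilating $f^s$ (Proposition~\ref{prop:ann}). This suffices, because Bernstein's equation can be averaged over $G$. The second step transfers to $V$ the symbol calculation for free divisors of Calder\'on-Moreno and Narv\'aez-Macarro \cite{CN02}; see also Walther \cite{Wal17}. Radial parts were applied to the $b$-functions of Weyl arrangements in \cite{BW15}, and vector fields tangent to polar discriminants are studied in \cite{BFM26}.

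\section{Zeta functions and logarithmic vector fields}

\subsection{Poles and roots}
Let $q$ be the cardinality of the residue field of $K$. By Igusa's theorem \cite{Igu00}, $Z_f(\Phi,\chi,s)$ is rational in $q^{-s}$. Its poles have order at most $n$ and negative rational real part. It is entire if $f$ has no zero on $\supp\Phi$.

Let $\D$ be the Weyl algebra. Then $b_f(s)$ is the monic generator of the ideal of polynomials $b(s)$ with $b(s)f^s\in\D[s]f^{s+1}$. It is unchanged by extension of the ground field, and is the least common multiple of the local Bernstein--Sato polynomials.

\subsection{Logarithmic strata}
A vector field $\xi$ is \emph{logarithmic} if $\xi f=a_\xi f$ for a regular function $a_\xi$. These fields form a module $\Der(-\log f)$, which depends only on the reduced zero set. It is a module of syzygies, so its formation commutes with field extension and with passage to convergent or formal power series.

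Let $L_y$ be the space of values at $y$ of logarithmic fields, and put
$$\rk_f(y)=\dim L_y,\qquad Y_k=\{y:\rk_f(y)\le k\}.$$
Following Saito \cite{Sai80}, we call $f$ \emph{holonomic} if $\dim Y_k\le k$ for every $k$.

A divisor is \emph{free} if its module of logarithmic fields is locally free. It is \emph{locally quasi-homogeneous} if, at each of its points, it has a weighted homogeneous equation with positive weights in suitable analytic coordinates. A locally quasi-homogeneous free divisor is Koszul \cite{CN02}: the symbols of a local basis of logarithmic fields form a regular sequence. Their common zero set is $\bigcup_yL_y^\perp$, so such a divisor is holonomic.

We need the $p$-adic form of Saito's product decomposition.

\begin{lemma}\label{lem:product}
Let $f$ be holonomic, and let $y\in K^n$ satisfy $f(y)=0$ and $\rk_f(y)=k$. There are $K$-analytic coordinates $(x',x'')\in K^{n-k}\times K^k$ centered at $y$ such that:
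\begin{enumerate}
\item $f=e(x',x'')f'(x')$ with $e(0)=1$;
\item every formal logarithmic field of $f'$ vanishes at $0$;
\item $Y_k(K)=\{x'=0\}$ near $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a logarithmic field does not vanish at $y$, choose analytic coordinates in which it is $\partial_1$. The equation $\partial_1f=af$ gives
$$f=\exp\Bigl(\int_0^{x_1}a\,dx_1\Bigr)\,f|_{x_1=0},$$
and these series converge near $y$. Each such step lowers the number of variables and the rank by one. After $k$ steps we have (1) and (2).

The set $Y_k$ is defined by the ideal $I$ of $(k+1)$-minors of the coefficient matrix of a system of generators of $\Der(-\log f)$. This ideal is independent of the generators and of the coordinates. Near $y$, take as generators the fields $\partial/\partial x''_j$ and the logarithmic fields of $f'$. Then $I$ is extended from the ideal $I'\subset K\{x'\}$ generated by the coefficients of the latter. Since $\dim Y_k\le k$, the ideal $I'$ is primary to the maximal ideal. This proves (3).
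\end{proof}

\section{Residues along logarithmic strata}

\begin{proposition}\label{prop:residue}
Let $f$ be holonomic, and let $\sigma$ be the real part of a pole of some $Z_f(\Phi,\chi,s)$.
\begin{enumerate}
\item For some $k$ there is a nonempty $k$-dimensional $K$-analytic submanifold $S\subset\{f=0\}$, with $\rk_f=k$ on $S$, such that
\begin{equation}\label{eq:trace}
\sigma\,a_\xi(y)+\tr\bigl(d_y\xi\mid \C^n/L_y\bigr)=0
\end{equation}
for every $y\in S$ and every formal logarithmic field $\xi$ over $\C$ vanishing at $y$.
\item Some $\D$-module over $\C$ contains an element $u\ne0$ with
$$fu=0,\qquad(\xi-\sigma a_\xi)u=0\quad\text{for all }\xi\in\Der(-\log f).$$
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: the residue.}
Let $s_0$ be the pole, and let $m$ be its largest order as $\Phi$ varies. Then
$$T(\Phi)=\lim_{s\to s_0}(s-s_0)^mZ_f(\Phi,\chi,s)$$
is a nonzero distribution supported in $\{f=0\}$. Let $k$ be the maximum of $\rk_f$ on $\supp T$. Choose $y\in\supp T$ of rank $k$ and apply Lemma~\ref{lem:product}.

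Near $y$, the functions $|e|$ and $\chi(\ac e)$ and the absolute value of the Jacobian of the coordinate change are constant. Hence, up to a nonzero constant, $T=T'\otimes dx''$, where $T'$ is the same limit formed with $f'$. As $\supp T\subset Y_k(K)$, the support of $T'$ is $\{0\}$. Test functions are locally constant, so $T'=c\,\delta_0$ with $c\neq0$. In particular, a small neighbourhood $S$ of $y$ in $\{x'=0\}$ consists of points of $\supp T$ of rank $k$. The remaining argument applies to each of them, so we may work at $y$.

Let $g$ be an analytic automorphism of $(K^{n-k},0)$ with $f'\circ g=vf'$ for a unit $v$. For $\Phi$ supported close to $0$, a change of variables gives
$$Z_{f'}(\Phi\circ g^{-1},\chi,s)=\chi(\ac v(0))\,|v(0)|^s\,|\det d_0g|\;Z_{f'}(\Phi,\chi,s).$$
Take $\Phi(0)=1$ and compare leading coefficients at $s_0$. We obtain
\begin{equation}\label{eq:abs}
|v(0)|^\sigma\,|\det d_0g|=1.
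\end{equation}

\medskip\noindent
\textbf{Step 2: from automorphisms to vector fields.}
Flows of $p$-adic vector fields exist only for small times, and for these \eqref{eq:abs} carries no information. We use an algebraic group instead.

For $j\ge1$, let $A_j$ be the linear algebraic $K$-group of pairs $(g,v)$, where $g$ is the $j$-jet of an automorphism fixing $0$, $v$ is the $j$-jet of a unit, and $f'\circ g\equiv vf'$ modulo $(x')^{j+1}$. The images of $A_i\to A_j$ stabilize for large $i$ to a subgroup $B_j$. The maps $B_{j+1}\to B_j$ are surjective with unipotent kernels. In characteristic zero they are therefore surjective on $K$-points.

Thus every element of $B_1(K)$ lifts to a formal solution of $f'\circ g=vf'$. Artin's approximation theorem \cite{Art68}, which holds over valued fields of characteristic zero, gives a convergent solution with the same $1$-jet. Hence \eqref{eq:abs} holds on all of $B_1(K)$.

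Write $\sigma=-\nu/N$ with positive integers $\nu,N$. The $K$-rational character
$$\kappa(g,v)=v(0)^{-\nu}(\det d_0g)^N$$
has absolute value one on $B_1(K)$. A nontrivial $K$-character of a connected linear group is nontrivial on some $K$-split torus, and so is unbounded. Therefore $\kappa$ is trivial on the identity component, and $d\kappa=0$.

A formal logarithmic field $\eta$ of $f'$ vanishes at $0$. The pair $(\mathrm{id}+\epsilon\eta,1+\epsilon a_\eta)$, with $\epsilon^2=0$, thus defines an element of $\operatorname{Lie}A_j$ for every $j$, and hence of $\operatorname{Lie}B_1$. Applying $d\kappa$ gives
\begin{equation}\label{eq:trace0}
\sigma a_\eta(0)+\tr d_0\eta=0.
\end{equation}
By extension of scalars this also holds over $\C$.

\medskip\noindent
\textbf{Step 3: the solution.}
Expanding in $x''$, write a formal logarithmic field of $f$ as
$$\xi=\sum_jb_j\frac{\partial}{\partial x''_j}+\sum_\beta (x'')^\beta\eta_\beta,
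\qquad a_\xi=\frac{\xi e}{e}+\sum_\beta(x'')^\beta a_{\eta_\beta},$$
where each $\eta_\beta$ is logarithmic for $f'$. If $\xi(y)=0$, then \eqref{eq:trace} is \eqref{eq:trace0} for $\eta_0$. This proves (1).

For (2), let $\delta$ be the class of $1/(x'_1\cdots x'_{n-k})$ in the local cohomology module $H^{n-k}_{(x')}(\C[[x',x'']])$, and put $u=e^\sigma\delta$. We have $f'\delta=0$ and $\eta_\beta\delta=-(\tr d_0\eta_\beta)\delta$. Now \eqref{eq:trace0} gives $(\xi-\sigma a_\xi)u=0$.
\end{proof}

\section{Polar representations and invariant operators}\label{sec:polar}

\subsection{Admissible representations}
Let $G$ be connected reductive with Lie algebra $\g$, and let $\pi:V\to V/\!/G$ be the quotient of a representation. One calls $V$ \emph{visible} if each fiber of $\pi$ has finitely many orbits, and \emph{stable} if the general orbit is closed. It is \emph{polar} if, for some $v$ with closed orbit, the space $\fc=\{x:\g x\subset\g v\}$ has dimension $r=\dim V/\!/G$.

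By Dadok--Kac \cite{DK85}, $W=N_G(\fc)/Z_G(\fc)$ is then a finite reflection group and $\C[V]^G\simeq\C[\fc]^W$. If $V$ is also stable, then $V=\fc\oplus\g\fc$, and $\g x=\g\fc$ for general $x\in\fc$. We identify $\fc^*$ with $(\g\fc)^\perp\subset V^*$. It follows that
\begin{equation}\label{eq:df}
d_x\varphi\in\fc^*\qquad(x\in\fc,\ \varphi\in\C[V]^G).
\end{equation}

Let $I_\mu\subset\C[V\times V^*]$ be the ideal generated by the symbols of the vector fields coming from $\g$. A visible stable polar representation is \emph{admissible} if restriction gives an isomorphism
\begin{equation}\label{eq:chev}
\bigl(\C[V\times V^*]/I_\mu\bigr)^G\xrightarrow{\ \sim\ }\C[\fc\times\fc^*]^W.
\end{equation}
Trivial representations are admissible, and so are products of admissible representations.

\begin{proposition}\label{prop:examples}
The following are admissible:
\begin{enumerate}
\item adjoint representations;
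\item visible stable polar representations with finite general stabilizer;
\item the representation of $\SL_m$ on symmetric $m\times m$ matrices.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), the map \eqref{eq:chev} is an isomorphism modulo nilpotents by Richardson and Joseph \cite{Ric79,Jos97}. The commuting scheme is normal, hence reduced, by Sempliner--Yang \cite{SY26}; see also \cite{LNY} for its invariant functions. Remark~\ref{rem:LS} explains how to avoid these recent results.

In case (2), the map is an isomorphism modulo nilpotents by Bulois--Lehn--Lehn--Terpereau \cite{BLLT17}. We recall why $I_\mu$ is radical. It has $\dim G$ generators, so every component of its zero scheme has dimension at least $\dim V+r$. Over the points of $V$ with finite stabilizer, this scheme is a vector bundle of dimension $\dim V+r$. By stability, the remaining points map to a proper subvariety of $V/\!/G$. By visibility, the conormal spaces to their orbits then fill a set of dimension less than $\dim V+r$. So the scheme is a generically reduced complete intersection, and is reduced.

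In case (3), $\fc$ consists of the scalar matrices and $W$ is cyclic of order $m$. The invariants of a pair $(x,\zeta)\in V\times V^*$ are generated by $\det x$, $\det\zeta$ and the traces of powers of $x\zeta$. Modulo $I_\mu$, the matrix $x\zeta$ is a scalar $t$. Thus the left side of \eqref{eq:chev} is generated by $\det x,\det\zeta,t$, with $\det x\det\zeta=t^m$. This is a presentation of the right side.
\end{proof}

For a periodically graded semisimple Lie algebra, the representation of $G_0$ on $\g_1$ is visible and polar \cite{Vin76,DK85}. The grading is called \emph{stable} if some vector has a closed orbit and a finite stabilizer \cite{RLYG12}. Stable gradings therefore fall under (2).

\subsection{Lifting logarithmic fields}
For the rest of this section, let $V$ and $f$ be as in Theorem~\ref{thm:main}, and put $h=f|_\fc$. We regard the symbol of a vector field $\theta$ as the function $\langle\theta(x),\zeta\rangle$ on the cotangent bundle.

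\begin{lemma}\label{lem:lift}
The module $\Der(-\log h)$ is generated by $W$-invariant fields $\bar\theta_1,\dots,\bar\theta_l$. There are $G$-invariant fields $\theta_i\in\Der(-\log f)$ whose symbols restrict to those of the $\bar\theta_i$, and
\begin{equation}\label{eq:lift}
(\theta_i\varphi)|_\fc=\bar\theta_i(\varphi|_\fc)\qquad(\varphi\in\C[V]^G).
\end{equation}
\end{lemma}

\begin{proof}
Put $R=\C[\fc]$ and $M=\Der(-\log h)$. Since $R$ is free over $R^W$ and $M$ is projective over $R$, the summand $M^W$ is projective over $R^W$. So $R\otimes_{R^W}M^W\to M$ is a map of projective modules. It is an isomorphism where $W$ acts freely.

Let $x$ be a general point of a mirror. Choose linear coordinates in which the cyclic group $W_x$ scales $x_1$ and fixes the others. Near $x$ the zero set of $h$ is $\{x_1=0\}$. Hence $M$ has the local basis $x_1\partial_1,\partial_2,\dots,\partial_r$, which is $W_x$-invariant. The completion of $M^W$ at the image of $x$ is $(\widehat M_x)^{W_x}$, so our map is surjective at $x$. Its determinant thus vanishes on no divisor, and it is an isomorphism.

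The isomorphism \eqref{eq:chev} preserves the degree in $\zeta$. Therefore the symbol of $\bar\theta_i$ lifts to the symbol of an invariant field $\theta_i$. Equation \eqref{eq:lift} follows from \eqref{eq:df}. Finally, write $\bar\theta_ih=\bar a_ih$. The function $\bar a_i$ is $W$-invariant and extends to $a_i\in\C[V]^G$. Then \eqref{eq:lift} gives $\theta_if=a_if$.
\end{proof}

\begin{lemma}\label{lem:hol}
The polynomial $f$ is holonomic.
\end{lemma}

\begin{proof}
Let $y\in V$, and choose $x\in\fc$ with $\pi(x)=\pi(y)$. The vectors $\bar\theta_i(x)$ span a subspace of $\fc^{W_x}$ of dimension $\rk_h(x)$. The differential of $\fc\to\fc/W$ at $x$ is injective on $\fc^{W_x}$. By \eqref{eq:lift}, the vectors $d\pi(\theta_i(y))$ therefore span a space of dimension $\rk_h(x)$. Since $\g y\subset L_y\cap\ker d\pi$, we get
$$\rk_f(y)\ge\dim Gy+\rk_h(x).$$
Consider the points $y\in Y_k$ with $\rk_h(x)=j$. Their image under $\pi$ has dimension at most $j$, because $h$ is holonomic. In each fiber they lie on finitely many orbits of dimension at most $k-j$. Hence $\dim Y_k\le k$.
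\end{proof}

\begin{lemma}\label{lem:prime}
The functions $\langle\bar\theta_i,\zeta\rangle-s\bar a_i$ generate the ideal of all elements of $\C[\fc\times\fc^*][s]$ vanishing on
$$\Gamma=\{(x,\ s\,d_xh/h(x),\ s):h(x)\ne0,\ s\in\C\}.$$
\end{lemma}

\begin{proof}
By freeness, the zero scheme $E$ of these functions is locally defined by $r$ equations. All its components thus have dimension at least $r+1$. Over $\{h\ne0\}$ it is the smooth variety $\Gamma$, of dimension $r+1$.

Suppose $h(x)=0$. The local Euler field $\eta$ at $x$ is logarithmic, with $\eta(x)=0$ and $a_\eta(x)>0$. Hence a point $(x,\zeta,s)\in E$ has $s=0$, and then $\zeta\in L_x^\perp$. Since $h$ is holonomic, these points form a set of dimension at most $r$. So $E$ is an irreducible, generically reduced local complete intersection. It is therefore the reduced closure of $\Gamma$.
\end{proof}

\subsection{The invariant annihilator}
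Let $J\subset\D[s]$ be the left ideal generated by the vector fields from $\g$ and the operators $\theta_i-sa_i$. It is $G$-stable and annihilates $f^s$.

\begin{proposition}\label{prop:ann}
Every $G$-invariant $P\in\D[s]$ with $Pf^s=0$ belongs to $J$.
\end{proposition}

\begin{proof}
Filter $\D[s]$ by order, giving $s$ order one, and argue by induction on the order $m$ of $P$. Let $p(x,\zeta,s)$ be the symbol of $P$. The coefficient of $s^m$ in $f^{-s}Pf^s$ is $p(x,df/f,1)$, so this function vanishes. If $m=0$, this means $P=0$.

Let $m\geq1$. By \eqref{eq:df} and homogeneity, the restriction $\bar p$ of $p$ to $\fc\times\fc^*\times\C$ vanishes on $\Gamma$. Lemma~\ref{lem:prime} gives
$$\bar p=\sum_i\bar q_i\bigl(\langle\bar\theta_i,\zeta\rangle-s\bar a_i\bigr),$$
with $\bar q_i$ homogeneous of degree $m-1$ in $(\zeta,s)$. After averaging, the $\bar q_i$ are $W$-invariant. The surjectivity of \eqref{eq:chev} provides $G$-invariant lifts $q_i$ of the same degree, and its injectivity gives
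$$p-\sum_iq_i\bigl(\langle\theta_i,\zeta\rangle-sa_i\bigr)\in I_\mu[s].$$
Thus $p$ is the symbol of some $P'\in J$ of order $m$. Averaging over $G$, we may take $P'$ invariant. Then $P-P'$ is an invariant annihilator of smaller order, and the induction applies.
\end{proof}

\begin{corollary}\label{cor:root}
Let $\sigma\in\C$. If an element $u\neq0$ of a $\D$-module is killed by $f$, by $\g$ and by all $\theta_i-\sigma a_i$, then $b_f(\sigma)=0$.
\end{corollary}

\begin{proof}
Write $b_f(s)f^s=Q(s)f^{s+1}$. As $f$ is invariant and $G$ is reductive, $Q$ can be taken invariant. Then $b_f(s)-Q(s)f\in J$ by Proposition~\ref{prop:ann}. Put $s=\sigma$ and apply this operator to $u$. We get $b_f(\sigma)u=0$.
\end{proof}

\begin{remark}\label{rem:LS}
For $V=\g$, Proposition~\ref{prop:ann} also follows from older results. The $W$-invariant fields on $\fc$ are combinations of gradients of invariants, so they lift to $\g$. Let $\Delta$ be the product of the positive roots. Harish-Chandra's homomorphism $\gamma:\D(\g)^G\to\D(\fc)^W$ is the radial part conjugated by $\Delta$. It is surjective with kernel $(\D(\g)\,\g)^G$ by Levasseur--Stafford \cite{LS95,LS96}. If $Pf^s=0$, then $\gamma(P)$ annihilates $\Delta h^s$. So does $\gamma(\theta_i-sa_i)$, whose symbol is the function in Lemma~\ref{lem:prime}. The same induction, carried out in $\D(\fc)^W[s]$, puts $\gamma(P)$ in the left ideal generated by these operators. Hence $P\in J$.
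\end{remark}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ be the real part of a pole. By Lemma~\ref{lem:hol}, Proposition~\ref{prop:residue} applies and gives $u\ne0$ killed by $f$ and by all $\xi-\sigma a_\xi$. The fields from $\g$ are logarithmic with $a_\xi=0$, and the $\theta_i$ are logarithmic by Lemma~\ref{lem:lift}. Corollary~\ref{cor:root} gives $b_f(\sigma)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Reflection arrangements are free by Terao's theorem \cite[Chapter 6]{OT92}, and all hyperplane arrangements are locally quasi-homogeneous. So the first statement follows from Proposition~\ref{prop:examples} and Theorem~\ref{thm:main}.

For the second, we use a theorem of Denef--Loeser \cite[\S2]{DL92}: a pole of the local topological zeta function of a polynomial over a number field is a pole of its local Igusa zeta function over suitable unramified extensions of almost all completions. Theorem~\ref{thm:main} applies to these fields.
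\end{proof}

\section{The adjoint case}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
\textbf{Step 1: the local form.}
Let $y=x+e$ be a Jordan decomposition in $\g$. Write $\g^x=\fz\oplus\fl_1\oplus\dots\oplus\fl_t$, with $\fz$ the center and the $\fl_i$ simple, and write $e=\sum e_i$. Let $e_i+U_i$ be a Slodowy slice in $\fl_i$, and let $\mathfrak q$ be a complement to $\g^y$ in $\g$. Since $\g=[\g,y]\oplus\fz\oplus\bigoplus U_i$, the map
$$\mathfrak q\times\fz\times\prod U_i\longrightarrow\g,\qquad(\alpha,z,w)\longmapsto\exp(\ad\alpha)\Bigl(y+z+\sum w_i\Bigr)$$
is a chart at $y$. In this chart
\begin{equation}\label{eq:local}
D_\g=(\text{unit})\cdot\prod_iD_{\fl_i}(e_i+w_i).
\end{equation}
In particular $L_y\supset[\g,y]\oplus\fz$. The dimension of this subspace is the dimension of the decomposition class of $y$, and there are finitely many such classes \cite{BK79}.

\medskip\noindent
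\textbf{Step 2: the poles.}
Let $\sigma$, $k$ and $S$ be as in Proposition~\ref{prop:residue}. The Zariski closure of $S$ has dimension at least $k$, so some $y\in S$ lies in a class of dimension at least $k$. As $\dim L_y=k$, we have $L_y=[\g,y]\oplus\fz$. Also $t\ge1$, because $D_\g(y)=0$.

Let $m_1,\dots,m_c$ be the highest weights of $\fl_1$ under an $\mathfrak{sl}_2$-triple through $e_1$, taken to be zero if $e_1=0$. Then $c=\dim\fl_1^{\,e_1}$ and $\sum(m_j+1)=\dim\fl_1$. The standard contracting action on $e_1+U_1$ has weights $m_j+2$, and $D_{\fl_1}$ has weight $2N_{\fl_1}$. By \eqref{eq:local}, its Euler field is logarithmic for $D_\g$. Equation \eqref{eq:trace} for this field reads
$$2N_{\fl_1}\sigma+\dim\fl_1+\dim\fl_1^{\,e_1}=0.$$
This proves (1).

\medskip\noindent
\textbf{Step 3: the roots.}
Every $\fl$ in \eqref{eq:list} is the derived algebra of $\g^x$ for some semisimple $x$. Taking $y=x$ in \eqref{eq:local} shows that $b_{D_\fl}$ divides $b_{D_\g}$. So we may assume that $\g=\fl$ is simple.

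Let $O$ be the orbit of $e$. On the open set $\g\setminus(\overline O\setminus O)$, consider the local cohomology module along the smooth closed subvariety $O$. Its sections killed by the ideal of $O$ form the line bundle $\omega_O\otimes\omega_\g^{-1}$, on which vector fields tangent to $O$ act by Lie derivative. Let $u$ be the Liouville form of $O$ divided by a constant volume form of $\g$. Then $u$ is killed by $\g$ and by $D_\g$. It is homogeneous of degree
$$\tfrac12\dim O-\dim\g=N_\g\,\sigma,\qquad\text{where }\sigma=-\frac{\dim\g+\dim\g^e}{2N_\g}.$$

Let $\theta$ be an invariant logarithmic field, homogeneous of degree $j$ as an operator. Then $j\ge0$. If $j=0$, Schur's lemma shows that $\theta$ is a multiple of the Euler field, so $(\theta-\sigma a_\theta)u=0$.

Suppose $j>0$. The field $\theta$ preserves the ideal generated by the invariants of positive degree. Since it commutes with $\g$, it also preserves the determinantal ideals which bound the orbit dimension. It is therefore tangent to each component of the variety of nilpotent elements with orbit dimension at most $\dim O$. One of these components is $\overline O$. Thus $\theta u=\varphi u$, where $\varphi$ is a $G$-invariant function on $O$ of degree $j$. Such a function is zero. Likewise $a_\theta$ vanishes on $O$, so again $(\theta-\sigma a_\theta)u=0$.

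Each $\theta_i$ is a sum of homogeneous invariant logarithmic fields. Corollary~\ref{cor:root} now proves (2).
\end{proof}

\section{The solvable prehomogeneous case}

We first show that a factor of high multiplicity creates no root at a prescribed point below $-1$.

\begin{lemma}\label{lem:sep}
Let $g,h$ be nonconstant polynomials, and let $b^\circ(s)$ be the Bernstein--Sato polynomial of $g$ on $\{h\ne0\}$. If $\tau<-1$ and $b^\circ(\tau)\ne0$, then $b_{gh^a}(\tau)\ne0$ for all large integers $a$.
\end{lemma}

\begin{proof}
Clear denominators in the functional equation on $\{h\neq0\}$, multiply by $h^{s_2}$, and move this factor through the operator. This gives an integer $l\geq0$ with
$$b^\circ(s_1)\,g^{s_1}h^{s_2}\in\D[s_1,s_2]\,g^{s_1+1}h^{s_2-l}.$$
Let $B$ be the ideal of all $b\in\C[s_1,s_2]$ with $b\,g^{s_1}h^{s_2}\in\D[s_1,s_2]g^{s_1}h^{s_2+1}$. By \cite[Theorem 1.1]{BVWZ21}, its zero set is a finite union of points and of lines whose equations involve $s_2$. It therefore meets $\{s_1=\tau+1\}$ in a finite set.

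Since $\tau<-1$, for large $a$ none of the points $(\tau+1,a\tau+j)$ with $-l\le j<a$ lies in this set. Choose $b_j\in B$ not vanishing at the $j$-th point. Composing the functional equations and putting $(s_1,s_2)=(s,as)$, we find that $b_{gh^a}(s)$ divides
$$b^\circ(s)\prod_{j=-l}^{a-1}b_j(s+1,as+j).$$
This polynomial does not vanish at $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pv}]
\textbf{Step 1: the space.}
Let $F(x)$ have degree $d$ in $n$ variables, and let $\widetilde F(c,x)$ be its homogenization. Write $\mathbf p=(c,x,y,z)\in\A^{n+3}$, and let $S_d$ be the space of forms of degree $d$ in $\mathbf p$. On $V=\A^{n+3}\times\A^1\times S_d$, define
$$g(\mathbf p,w,Q)=wy\widetilde F(c,x)+zQ(\mathbf p),\qquad f=(cw)^ag.$$

For $\gamma\mathbf p=(t_1c,\ t_1x+\alpha z,\ t_2y+\beta z,\ t_3z)$, we have
$$(y\widetilde F)\circ\gamma=t_1^dt_2\,y\widetilde F+zR_\gamma,\qquad R_\gamma\in S_d.$$
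Let $(\gamma,t_4)$ act by $(\mathbf p,w,Q)\mapsto(\gamma\mathbf p,t_4w,Q')$, where
$$t_3\,Q'\circ\gamma=t_4\bigl(t_1^dt_2Q-wR_\gamma\bigr).$$
This is a linear action of a connected solvable group, and it multiplies $g$ by $t_1^dt_2t_4$. It normalizes the vector group of maps $Q\mapsto Q+\Lambda(\mathbf p)$, where $\Lambda:\A^{n+3}\to S_d$ is linear and $\Lambda(\mathbf p)$ vanishes at $\mathbf p$ for all $\mathbf p$. These maps fix $g$. Together we obtain a connected solvable group for which $f$ is a relative invariant.

This group is transitive on $\{czwg\ne0\}$. Indeed, using $(\gamma,t_4)$ we can arrange $\mathbf p=\mathbf p_0=(1,0,0,1)$, $w=1$ and $Q(\mathbf p_0)=1$. Two such forms $Q$ differ by $\sum m_i\ell_i$, with linear forms $\ell_i$ vanishing at $\mathbf p_0$. This difference is $\Lambda(\mathbf p_0)$ for
$$\Lambda(\mathbf p)=\sum_i m_i\bigl(z(\mathbf p)\,\ell_i-\ell_i(\mathbf p)\,z\bigr).$$

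\medskip\noindent
\textbf{Step 2: the root.}
On $\{cw\ne0\}$, replace $x$, $y$ and the coefficient of $c^d$ in $Q$ by the coordinates $x'=x/c$, $y'=wc^dy$ and $v=Q(\mathbf p)$. Then $g=y'F(x')+vz$. By Musta\c{t}\u{a}'s theorem \cite{Mus22}, its Bernstein--Sato polynomial is $s+1$ times that of the ideal $(F,z)$. The latter is $b_F(s+1)$ by \cite{BMS06}. Thus $b^\circ(\rho-1)=\rho\,b_F(\rho)\ne0$. Lemma~\ref{lem:sep}, with $h=cw$, gives (1) for large $a$.

\medskip\noindent
\textbf{Step 3: the pole.}
Without changing the poles of $Z_F(\Phi,1,s)$, we may assume $|F|\le1$ on $\supp\Phi$. Let $\Phi'$ be $\Phi(x')$ times the characteristic function of the set where $c,w\in\OO_K^\times$ and all the remaining new coordinates lie in $\OO_K$. The coordinate change has Jacobian of absolute value one there. Put $A(s)=(1-q^{-1})/(1-q^{-1-s})$. Integrating first over $y',v$ and then over $z$, we get
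\begin{align*}
Z_f(\Phi',1,s)&=(1-q^{-1})^2A(s)\int_{K^n\times\OO_K}\Phi(x')\max(|F(x')|,|z|)^s\,dx'\,dz\\
&=(1-q^{-1})^2A(s)\Bigl(A(s)\int\Phi+\bigl(1-A(s)\bigr)Z_F(\Phi,1,s+1)\Bigr).
\end{align*}
Both $A$ and $1-A$ are holomorphic and nonzero for $\operatorname{Re}s<-1$. This proves (2).
\end{proof}

\end{document}
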